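# Sharp mean-field accuracy for power-of-d load balancing with heterogeneous servers on arbitrary compatibility graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhao, Mukherjee and Wu proved that the stationary occupancy of JSQ(d) with finitely many server types converges to a mean-field fixed point when the compatibility graph is dense and quasirandom. We remove both assumptions and obtain the optimal rate. With $N$ servers and minimum dispatcher degree $D$, the bias is $O(1/D)$ and the mean-square error is $O(D^{-2}+N^{-1})$, apart from a term measuring the mismatch between the graph and the limiting parameters. We prove matching lower bounds. The upper bounds come from a general estimate that needs no types and is uniform in time. It gives a polynomial rate throughout the stability region. For identical servers it replaces the inverse-logarithmic bound of Rutten and Mukherjee by a linear one.

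## 1. Introduction

There are $N$ servers, each with its own queue. A bipartite graph specifies which servers each dispatcher may use. Under JSQ($d$), a task joins the shortest of $d\ge2$ queues sampled from its dispatcher's neighbours. For identical servers on the complete graph at load $\lambda<1$, the stationary fraction of queues of length at least $l$ tends to $\lambda^{(d^l-1)/(d-1)}$ [13, 14].

### Previous results

**Heterogeneous servers.** Zhao, Mukherjee and Wu [1, Theorems 3.13 and 3.14] consider subcritical systems with finitely many server and dispatcher types. They prove that the stationary occupancy converges to a fixed point with doubly exponential tails, without a rate. They assume two things about the graphs:

- They are dense and asymptotically regular between types (their Condition 2.1).
- They are *clustered proportionally sparse*. This quasirandomness condition, adapted from [3], concerns all subsets of servers.

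**Identical servers.** Rutten and Mukherjee [2, Theorem 3.1] need neither density nor expansion. They assume that random routing would put load at most $\rho_0<1$ on every server. They bound the stationary mean-square $\ell_2$ error by

$$
\frac{c}{\big(\ln(1/\max\{\phi(G)^2,\gamma(G)\})\big)^{\alpha}}. \tag{1}
$$

Here $\gamma(G)$ is the average inverse dispatcher degree, and $\phi(G)$ is the largest relative deviation of a server's random-routing load from $\lambda$.

**Sharp rates in other settings.** Errors essentially of order $1/N$ are known for the homogeneous complete graph [11, 12]. For heterogeneous systems and networks, bounds of order $1/N$ or inverse degree are known on bounded time intervals [5, 6, 7]; see also the process limit in [4]. Ying [8, 9] proves stationary $O(1/N)$ bounds for heterogeneous finite-state agents that interact through one global field. He assumes stability properties of the mean-field flow and verifies them for JSQ(2) with buffer size two.

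### What is new

1. The steady-state theorem of [1] holds without density and without clustered proportional sparsity, at the optimal rate (Theorem 3). Degrees may diverge arbitrarily slowly.
2. Types and regularity are unnecessary if one uses one mean-field equation per server. The bias is $O(1/D)$ whenever the mean-field mean queue lengths are bounded. It is polynomially small throughout the stability region. Both bounds also hold uniformly in time (Theorem 1 and Corollary 2).
3. The bound (1) improves to $C\max\{\phi(G)^2,\gamma(G)\}$, in the stronger $\ell_1$ norm (Corollary 4).
4. The orders $1/D$ and $D^{-2}+N^{-1}$ cannot be improved. With replacement, they are attained on *every* regular graph (Theorem 5).

To our knowledge, no polynomial stationary rate was previously known on general sparse graphs, even for identical servers.

### Method

Multiply the arrival rates by $e^\theta$ and the service rates by $e^{-\theta}$. We show that the correlations neglected by the mean-field equations are at most $O(1/D)$ times the $\theta$-derivative of the marginals. We then average over $\theta$ in a window of width $O(1/D)$ and integrate by parts. This turns the derivative into a small multiple of the error being estimated, which the drift absorbs. No mixing estimate for the Markov chain is needed.

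Several ingredients are classical: the monotone non-expansive coupling [10], weighted $\ell_1$ potentials [14], the semigroup covariance identity associated with Harris's inequality [16], and a Russo-type derivative formula [17]. Differential inequalities in a parameter are familiar from percolation [18]. We prove the versions we need.

## 2. Model and results

### 2.1 General networks

Let $V$ be a set of $N$ servers with infinite buffers. Server $v$ has exponential service times of rate $\mu_v$. For each list $\sigma=(\sigma_1,\dots,\sigma_d)\in V^d$, tasks arrive in an independent Poisson process of rate $\lambda_\sigma\ge0$. Such a task joins the first entry of $\sigma$ whose queue is shortest among the entries. Uniform tie-breaking corresponds to rates that are invariant under permuting the entries.

Fix $K\ge1$ and $\rho\in[\frac12,1)$, and assume

$$
1\le\mu_v\le K,\qquad \Lambda_v:=\sum_\sigma\lambda_\sigma\,\#\{i:\sigma_i=v\}\le K\qquad(v\in V), \tag{A1}
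$$

$$
\sum_{\sigma\in U^d}\lambda_\sigma\le\rho\sum_{v\in U}\mu_v\qquad(U\subseteq V). \tag{A2}
$$

The lower bound on $\mu_v$ fixes the time unit. Condition (A2) is the stability condition of Foss and Chernova [15] with a margin, as in [1]. Integrating it over level sets gives

$$
\sum_\sigma\lambda_\sigma\min_i\xi_{\sigma_i}\le\rho\sum_v\mu_v\xi_v\qquad(\xi\in[0,\infty)^V). \tag{2}
$$

By (2), the drift of $\sum_vx_v^2$ is at most a constant minus $2(1-\rho)\sum_v\mu_vx_v$. The empty state is reachable from every state. So the queue-length vector $X(t)$ converges in law to a unique stationary vector $X(\infty)$.

For $0<\varepsilon\le K$, call the network **$\varepsilon$-diffuse** if $\lambda_\sigma=\lambda'_\sigma+\lambda''_\sigma$ with both parts nonnegative, $\lambda'$ is supported on lists with distinct entries, and

$$
\sum_{\sigma\ni u,v}\lambda'_\sigma\le\varepsilon\quad(u\ne v),\qquad\sum_\sigma\lambda''_\sigma\le\varepsilon N.
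$$

Thus, apart from a small share of the traffic, no two servers are compared often.

A **profile** is an array $y=(y_{v,l})$ with $1=y_{v,0}\ge y_{v,1}\ge\dots\ge0$. A state $X$ has the profile $Y_{v,l}=\mathbf 1\{X_v\ge l\}$. For $l\ge1$ put

$$
g_{\sigma,i,l}(y)=(y_{\sigma_i,l-1}-y_{\sigma_i,l})\prod_{j<i}y_{\sigma_j,l}\prod_{j>i}y_{\sigma_j,l-1},
$$

$$
F_{v,l}(y)=\sum_\sigma\lambda_\sigma\sum_{i:\sigma_i=v}g_{\sigma,i,l}(y)-\mu_v(y_{v,l}-y_{v,l+1}),
$$

and set $F_{v,0}=0$. The variable $g_{\sigma,i,l}(Y)$ indicates that position $i$ is chosen and has queue length $l-1$. Hence $\frac d{dt}\mathbb EY=\mathbb EF(Y)$. The **mean-field equation** is $\dot q=F(q)$.

We measure errors by

$$
\operatorname{Bias}(X,y)=\frac1N\sum_v\sum_{l\ge1}\big|\mathbb P(X_v\ge l)-y_{v,l}\big|,
$$

$$
\operatorname{Err}(X,y)=\max_{S\subseteq V}\sum_{l\ge1}\Big\|\frac1N\sum_{v\in S}(Y_{v,l}-y_{v,l})\Big\|_{L^2}.
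$$

The first is the average Wasserstein distance between each server's law and its prediction. By Minkowski's inequality, the second bounds the root-mean-square $\ell_1$ error of the occupancy of any set of servers, normalized by $N$.

**Theorem 1.** *Consider an $\varepsilon$-diffuse network satisfying (A1) and (A2). There is a unique profile $q^*$ with $F(q^*)=0$ and $q^*_{v,l}\to0$ as $l\to\infty$.*

*(a) Suppose $\sum_{l\ge1}q^*_{v,l}\le B$ for all $v$, where $B>0$. Then, with $C=C(d,\rho,K,B)$,*

$$
\operatorname{Bias}(X(\infty),q^*)\le C\varepsilon,\qquad\operatorname{Err}(X(\infty),q^*)\le C(\varepsilon+N^{-1/2}).
$$

*Moreover $q^*_{v,l}\le2^{-d^{\,l-l_0}}$ for $l\ge l_0=\lceil2KB\rceil$.*

*(b) With no assumption on $q^*$, with $C=C(d,\rho,K)$ and $\kappa=\log(1/\rho)/\log(64K^2/\rho)$,*

$$
\operatorname{Bias}(X(\infty),q^*)\le C\varepsilon^\kappa,\qquad\operatorname{Err}(X(\infty),q^*)\le C(\varepsilon+N^{-1/2})^\kappa.
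$$

*(c) Let $X(0)$ be deterministic with all queue lengths at most $n_0$. Let $q(t)$ solve the mean-field equation with $q(0)=Y(0)$. The error bounds in (a) and (b) hold for $(X(t),q(t))$ for all $t\ge0$. The constants depend additionally on $n_0$, but not on $t$.*

### 2.2 Compatibility graphs

Dispatcher $w$ receives tasks at rate $\nu_w$ and has a neighbourhood $\mathcal N_w\subseteq V$ of size $D_w$. It samples a uniformly random list from $\mathcal N_w$. Sampling is either without replacement as in [1], in which case $D_w\ge d$, or with replacement as in [2]. In both cases

$$
\Lambda_v/d=\sum_{w:\,v\in\mathcal N_w}\nu_w/D_w,
$$

which is the arrival rate at $v$ under random routing. Put

$$
D=\min_wD_w,\qquad\gamma=\frac1N\sum_w\frac{\nu_w}{D_w},\qquad\varepsilon_G=\min\{1/D,\sqrt\gamma\}.
$$

**Corollary 2.** *For any graph satisfying (A1) and (A2), the bounds of Theorem 1 hold with $\varepsilon_G$ in place of $\varepsilon$. The hypothesis of part (a) holds in each of the following cases.*

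*(i) $\Lambda_v/d\le\rho\mu_v$ for every $v$. Then (A2) is automatic, $q^*_{v,l}\le\rho^{(d^l-1)/(d-1)}$, and one may take $B=1/(1-\rho)$.*

*(ii) $D\ge\delta N$ for some $\delta>0$. Then one may take $B=2K^2/(\delta(1-\rho))$.*

Case (i) is the server-by-server form of the design criterion in [1, Lemma 3.4]. Case (ii) gives bias $O(1/N)$ on dense graphs in the whole stability region. In both cases every server may have a different speed.

For the setting of [1], fix finitely many server types $m$ and dispatcher types $k$. The *type data* are server fractions $\beta_m>0$, service rates $\bar\mu_m$, arrival intensities $\ell_k>0$, and probability vectors $\pi_k=(\pi_{km})_m$. Assume

$$
\sum_k\ell_k\Big(\sum_{m\in A}\pi_{km}\Big)^d<\sum_{m\in A}\beta_m\bar\mu_m\qquad\text{for every nonempty set $A$ of server types}. \tag{3}
$$

Put $\alpha_{km}=\ell_k\pi_{km}/\beta_m$ and $\tilde q_{k,l}=\sum_m\pi_{km}q_{m,l}$. The limiting equation of [1] is

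$$
\dot q_{m,l}=(q_{m,l-1}-q_{m,l})\sum_k\alpha_{km}\psi_{k,l}-\bar\mu_m(q_{m,l}-q_{m,l+1}),\qquad\psi_{k,l}=\sum_{i=1}^d\tilde q_{k,l}^{\,i-1}\tilde q_{k,l-1}^{\,d-i}. \tag{4}
$$

Consider a graph with type assignments $m(v)$ and $k(w)$, and with $\mu_v=\bar\mu_{m(v)}$. Let $V_m$ be the set of servers of type $m$. Define the average mismatch

$$
\phi=\frac1N\sum_{v,k}\Big|\sum_{w:\,k(w)=k,\ v\in\mathcal N_w}\frac{\nu_w}{D_w}-\alpha_{k,m(v)}\Big|+\frac1N\sum_{w,m}\nu_w\Big|\frac{|\mathcal N_w\cap V_m|}{D_w}-\pi_{k(w),m}\Big|.
$$

It involves only neighbour counts and rates, and it can vanish on graphs of bounded degree. Let $q^N_{m,l}$ be the stationary fraction of type-$m$ servers with at least $l$ tasks.

**Theorem 3.** *Under (3), equation (4) has a unique fixed point $q^\circ$ among profiles vanishing as $l\to\infty$, and its tails are doubly exponential. For every graph satisfying (A1), (A2) and $|V_m|\ge\beta_mN/2$ for all $m$,*

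$$
\|\mathbb Eq^N-q^\circ\|_1\le C(\varepsilon_G+\phi),\qquad\mathbb E\|q^N-q^\circ\|_1^2\le C\Big(\varepsilon_G^2+\phi^2+\frac1N\Big).
$$

*The constant depends only on $d,\rho,K$ and the type data.*

To recover [1, Theorem 3.13], take $\beta_m=v_m$, $\bar\mu_m=u_m$, $\ell_k=\lambda\xi w_k$ and $\pi_{km}=v_mp_{k,m}/\delta_k$ in its notation. Its Condition 2.1 gives $D\ge cN$, $\phi\to0$, and (A1) after a change of time unit. Its subcriticality assumption gives (A2) for large $N$. Applying (A2) to $\bigcup_{m\in A}V_m$ and letting $N\to\infty$ gives (3). Clustered proportional sparsity is not used.

With one type of each kind, $\bar\mu=1$ and $\ell=\lambda$, the fixed point is $q^\circ_l=\lambda^{(d^l-1)/(d-1)}$. In [2] the dispatchers have equal rates summing to $\lambda N$, and case (i) above holds. Also $\gamma=\lambda\gamma(G)$, $\phi\le\lambda\phi(G)$ and $1/N\le\gamma(G)$. Theorem 3 therefore gives the following.

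**Corollary 4.** *Under the hypotheses of (1),*

$$
\mathbb E\|q^N-q^\circ\|_1^2\le C(d,\lambda,\rho_0)\max\{\phi(G)^2,\gamma(G)\}.
$$

**Theorem 5 (optimality).** *Let $\mu_v=1$, $\Lambda_v=d\lambda$ and $D_w=D$ for all $v,w$, where $0<\lambda<1$. Suppose that either*

*(a) sampling is with replacement, and the graph is otherwise arbitrary; or*

*(b) sampling is without replacement, and the graph is a disjoint union of complete bipartite graphs.*

*Then, with implied constants depending only on $d$ and $\lambda$,*

$$
\|\mathbb Eq^N-q^\circ\|_1\asymp\frac1D,\qquad\mathbb E\|q^N-q^\circ\|_1^2\asymp\frac1{D^2}+\frac1N.
$$

In these examples $q^*_{v,l}=q^\circ_l$, so Theorem 1(a) is optimal too. The case $D=N$ shows that the power of $\gamma(G)$ in Corollary 4 is optimal.

## 3. The mean-field equation

Write $\Pi_{\sigma,l}(y)=\prod_iy_{\sigma_i,l}$. Telescoping gives

$$
\sum_ig_{\sigma,i,l}=\Pi_{\sigma,l-1}-\Pi_{\sigma,l}. \tag{5}
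$$

Hence, if $y_{v,l}\to0$ for every $v$,

$$
\sum_v\sum_{k>l}F_{v,k}(y)=\sum_\sigma\lambda_\sigma\Pi_{\sigma,l}(y)-\sum_v\mu_vy_{v,l+1}. \tag{6}
$$

The product rule gives the following sign property.

**(S)** On the convex set of profiles, all partial derivatives of $g_{\sigma,i,l}$ are nonnegative, except possibly the one with respect to $y_{\sigma_i,l}$. That one is at least $-1$.

**Lemma 6.** *Assume (A1) and (A2).*

*(a) From each initial profile, $\dot q=F(q)$ has a unique global solution in the set of profiles. If $\hat y$ is a profile with $F(\hat y)\le0$ and $q(0)\le\hat y$, then $q(t)\le\hat y$ for all $t$.*

*(b) There is a unique fixed point $q^*$ vanishing at infinity. It lies below every profile $\hat y$ with $F(\hat y)\le0$, and $N^{-1}\sum_vq^*_{v,l}\le K\rho^l$.*

*(c) The tail bound in Theorem 1(a) holds.*

*(d) In the setting of Theorem 1(c), $q_{v,l}(t)\le q^*_{v,(l-n_0)^+}$.*

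*Proof.* We can write

$$
F_{v,l}(y)=b_{v,l}(y)(y_{v,l-1}-y_{v,l})-\mu_v(y_{v,l}-y_{v,l+1}),\qquad0\le b_{v,l}(y)\le K\max_uy_{u,l-1}^{\,d-1},
$$

where $b_{v,l}$ is the rate-weighted sum of the products in the definition of $g$. Let $H(y)=y+F(y)/(2K)$. Then

$$
\tfrac12(y_{v,l}+y_{v,l+1})\le H_{v,l}(y)\le\tfrac12(y_{v,l-1}+y_{v,l}),
$$

so $H$ maps profiles to profiles. It is Lipschitz in the supremum norm, and it preserves order by (S) and (A1).

(a) Apply Picard iteration to

$$
q(t)=e^{-2Kt}q(0)+\int_0^t2Ke^{-2K(t-s)}H(q(s))\,ds.
$$

The right side is a convex combination. So all iterates are profiles, and they stay below $\hat y$ when $q(0)\le\hat y$ and $H(\hat y)\le\hat y$.

(b) Let $y^0$ be the profile of the empty state and $y^{n+1}=H(y^n)$. These profiles are finitely supported and increase to a fixed point $q^*$. They stay below every $\hat y$ with $F(\hat y)\le0$. Since $F(y^n)\ge0$, (6) and (2) give

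$$
\sum_v\mu_vy^n_{v,l+1}\le\rho\sum_v\mu_vy^n_{v,l}.
$$

This proves the bound on $N^{-1}\sum_vq^*_{v,l}$.

Any other fixed point $q$ vanishing at infinity satisfies $q\ge q^*$. If the two agree at level $l$, then (6) gives $\sum_v\mu_v(q-q^*)_{v,l+1}=0$, so they agree at level $l+1$. Hence $q=q^*$.

(c) Summing $F_{v,k}(q^*)=0$ over $k>l$ gives

$$
q^*_{v,l+1}\le q^*_{v,l}\,\sup_{k>l}b_{v,k}(q^*). \tag{7}
$$

Thus $Q_l=K\max_vq^*_{v,l}$ satisfies $Q_{l+1}\le Q_l^d$. Also $Q_{l_0}\le KB/l_0\le\frac12$.

(d) Put $\hat y_{v,l}=q^*_{v,(l-n_0)^+}$. Then $F_{v,l}(\hat y)=0$ for $l>n_0$. For $l\le n_0$ the arrival term vanishes, so $F_{v,l}(\hat y)\le0$. Apply (a). ∎

## 4. Correlations are bounded by a derivative

Fix a deterministic initial state. Let $\mathbb E_\theta$ refer to the chain with arrival rates $e^\theta\lambda_\sigma$ and service rates $e^{-\theta}\mu_v$. Let $\operatorname{Lip}$ denote the Lipschitz constant for the $\ell_1$ distance on $\mathbb N_0^V$. "Increasing" refers to the coordinatewise order.

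**Lemma 7.** *Let $f$ and $G$ be bounded, with $f$ increasing. Then $\mathbb E_\theta f(X(t))$ is smooth and nondecreasing in $\theta$, and*

$$
\big|\operatorname{Cov}_\theta\big(f(X(t)),G(X(t))\big)\big|\le\operatorname{Lip}(G)\,\partial_\theta\mathbb E_\theta f(X(t)).
$$

*Proof.* Each event, an arrival with a given list or a potential service at a given server, applies a map $T$ to the state at some rate $c_T(\theta)$. These maps satisfy $\|Tx-x\|_1\le1$.

Each $T$ preserves order. This is clear for services. For an arrival, let $x\le x'$ and suppose $v$ is chosen in $x$. If $x_v<x'_v$, order is preserved. If $x_v=x'_v$, then $v$ is also chosen in $x'$.

For $x\le x'$, no event increases the difference between the total numbers of tasks. So $T$ is non-expansive in $\ell_1$ on ordered pairs. Joining two states by a shortest lattice path extends this to all pairs. By driving two copies with the same events, we see that the semigroup $P_s$ preserves increasing functions and does not increase Lipschitz constants.

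Write $\nabla_Tf=f\circ T-f$. The generator $\mathcal L=\sum_Tc_T\nabla_T$ is a bounded operator that depends smoothly on $\theta$. Differentiating $s\mapsto P_{t-s}(P_sf\cdot P_sG)$ gives

$$
\operatorname{Cov}_\theta\big(f(X(t)),G(X(t))\big)=\int_0^t\sum_Tc_T\,\mathbb E_\theta\big[(\nabla_TP_sf\cdot\nabla_TP_sG)(X(t-s))\big]\,ds. \tag{8}
$$

For arrivals, $\partial_\theta c_T=c_T$ and $\nabla_TP_sf\ge0$. For services, $\partial_\theta c_T=-c_T$ and $\nabla_TP_sf\le0$. Duhamel's formula $\partial_\theta P_t=\int_0^tP_{t-s}(\partial_\theta\mathcal L)P_s\,ds$ therefore gives

$$
\partial_\theta\mathbb E_\theta f(X(t))=\int_0^t\sum_Tc_T\,\mathbb E_\theta\big|\nabla_TP_sf(X(t-s))\big|\,ds.
$$

Compare this with (8), using $|\nabla_TP_sG|\le\operatorname{Lip}(G)$. ∎

Write $p_{v,l}=p^\theta_{v,l}(t)=\mathbb P_\theta(X_v(t)\ge l)$.

**Lemma 8.** *In an $\varepsilon$-diffuse network, for all $t,\theta$ and $l\ge1$,*

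$$
\sum_\sigma\lambda'_\sigma\sum_i\big|\mathbb E_\theta g_{\sigma,i,l}(Y)-g_{\sigma,i,l}(p)\big|\le2d\varepsilon\sum_u\partial_\theta(p_{u,l-1}+p_{u,l}).
$$

*Proof.* Each $g_{\sigma,i,l}$ is a difference of two monomials $\prod_jy_{\sigma_j,k_j}$, with levels $k_j\in\{l-1,l\}$ that do not depend on $\sigma$. Fix one of these $2d$ level patterns and put $Z_{\sigma,j}=Y_{\sigma_j,k_j}$. Telescoping gives

$$
\mathbb E_\theta\prod_jZ_{\sigma,j}-\prod_j\mathbb E_\theta Z_{\sigma,j}=\sum_j\Big(\prod_{j'<j}\mathbb E_\theta Z_{\sigma,j'}\Big)\operatorname{Cov}_\theta\Big(Z_{\sigma,j},\prod_{j'>j}Z_{\sigma,j'}\Big).
$$

Multiply by $\lambda'_\sigma$ and by the sign of the left side. Sum over $\sigma$, and group the terms by $(u,k)=(\sigma_j,k_j)$. The result is

$$
\sum_u\sum_{k\in\{l-1,l\}}\operatorname{Cov}_\theta(Y_{u,k},G_{u,k}),\qquad G_{u,k}=\sum_{(\sigma,j):\,\sigma_j=u,\ k_j=k}\lambda'_\sigma c_{\sigma,j}\prod_{j'>j}Z_{\sigma,j'},
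$$

with deterministic coefficients $|c_{\sigma,j}|\le1$.

The lists have distinct entries. So $G_{u,k}$ does not depend on $X_u$, and each list occurs in it at most once. Changing $X_v$, for $v\ne u$, changes $G_{u,k}$ by at most $\sum_{\sigma\ni u,v}\lambda'_\sigma\le\varepsilon$. Lemma 7 bounds each covariance by $\varepsilon\,\partial_\theta p_{u,k}$. ∎

## 5. The comparison estimate

In this section $c,C,C_1$ are positive constants depending only on $d,\rho,K$. Set

$$
z=\rho^{-1/5}\in(1,2),\qquad\theta_*=\log z,\qquad\eta=\frac{z^{-4}-\rho}{dK}>0,\qquad\|u\|_z=\frac1N\sum_v\sum_{l\ge1}z^l|u_{v,l}|.
$$

Fix an integer $L\ge1$ and put $\omega=(8K)^{1-L}$. Define an envelope by $\bar y_l=1$ for $l<L$ and $\bar y_l=\eta z^{-2(l-L)}$ for $l\ge L$. The excess of a profile over this envelope is measured by

$$
\tilde y_{v,l}=(y_{v,l}-\bar y_l)^+,\qquad\tau_L(y)=\frac1N\sum_v\sum_{l\ge L}z^{l-L}\tilde y_{v,l}.
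$$

**Proposition 9.** *Consider an $\varepsilon$-diffuse network satisfying (A1) and (A2), with $X(0)$ deterministic. Let $y(t)$ be a constant profile or a solution of the mean-field equation. Suppose that, for all $t$,*

$$
\tau_L(y(t))\le\tau\le1,\qquad\|\dot y(t)-F(y(t))\|_z\le r.
$$

*Put $R_t=e^{-c\omega t}\|Y(0)-y(0)\|_z+r/\omega+\tau$. Then*

$$
\operatorname{Bias}(X(t),y(t))\le C\Big(R_t+\frac\varepsilon{\omega^2}\Big),\qquad\operatorname{Err}(X(t),y(t))\le C\Big(R_t+\frac{\varepsilon+N^{-1/2}}{\omega^2}\Big).
$$

*For constant $y$, these bounds also hold at $t=\infty$, with $R_\infty=r/\omega+\tau$.*

*Proof.* **Step 1: weights.** Let $a_l=(8K)^{1-l}$ for $1\le l\le L$, and $a_l=\omega z^{l-L}$ for $l\ge L$. Let $W_l=a_1+\dots+a_l$. Summing geometric series gives

$$
1\le W_l\le Cz^l,\qquad W_{l+1}\le3W_l,\qquad W_l\le\frac{Ca_l}\omega,\qquad\sum_{l\ge1}\frac1{W_l}\le\frac C\omega, \tag{9}
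$$

$$
\sum_{l\ge0}a_{l+1}\bar y_l\le C,\qquad\frac1N\sum_v\sum_{l\ge0}a_{l+1}\tilde y_{v,l}\le2\omega\tau. \tag{10}
$$

We will use summation by parts in the form

$$
\sum_{l\ge1}W_l(\xi_{l-1}-\xi_l)=\sum_{l\ge0}a_{l+1}\xi_l. \tag{11}
$$

For $|\theta|\le\theta_*$ define

$$
\Delta_{v,l}=|p^\theta_{v,l}-y_{v,l}|,\qquad\zeta_{v,l}=\operatorname{sgn}(p^\theta_{v,l}-y_{v,l}),\qquad\Phi(t,\theta)=\frac1N\sum_v\sum_{l\ge1}W_l\Delta_{v,l}.
$$

Each queue is at most its initial length plus a Poisson variable, and $\tau_L(y)\le1$. Hence $p,y,\dot p,\dot y$ have bounded $\|\cdot\|_z$ norms on bounded time intervals, uniformly for $|\theta|\le\theta_*$. This justifies the uses of (11) and of termwise differentiation below. In particular, $\Phi$ is locally Lipschitz in $t$.

Let $F^\theta$ be the drift with the modified rates. For almost every $t$,

$$
\partial_t\Phi=\frac1N\sum_{v,l}W_l\zeta_{v,l}\Big(\big[\mathbb E_\theta F^\theta_{v,l}(Y)-F^\theta_{v,l}(y)\big]+\big[F^\theta_{v,l}(y)-\dot y_{v,l}\big]\Big).
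$$

We have $|F^\theta_{v,l}(y)-F_{v,l}(y)|\le C|\theta|(y_{v,l-1}-y_{v,l+1})$. By (9)–(11), the second bracket therefore contributes at most $C(|\theta|+r)$.

The service terms in the first bracket contribute at most

$$
-\frac{e^{-\theta}}N\sum_{v,l}\mu_vW_l(\Delta_{v,l}-\Delta_{v,l+1})\le-z^{-1}\Psi,\qquad\Psi:=\frac1N\sum_v\sum_{l\ge1}a_l\mu_v\Delta_{v,l}. \tag{12}
$$

The arrival terms contribute $e^\theta N^{-1}\sum_\sigma\lambda_\sigma A_\sigma$, where

$$
A_\sigma=\sum_{l\ge1}W_l\sum_i\zeta_{\sigma_i,l}\big(\mathbb E_\theta g_{\sigma,i,l}(Y)-g_{\sigma,i,l}(y)\big).
$$

**Step 2: two bounds for arrivals.** Put $U_\sigma=\sum_{l\ge1}a_{l+1}U_{\sigma,l}$, where

$$
U_{\sigma,l}=\begin{cases}\sum_i\Delta_{\sigma_i,l},&l<L,\\[2pt]\min_i\Delta_{\sigma_i,l}+d\eta\sum_i\Delta_{\sigma_i,l}+d\sum_i\tilde y_{\sigma_i,l},&l\ge L.\end{cases}
$$

We claim that

$$
A_\sigma\le U_\sigma+C, \tag{13}
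$$

$$
A_\sigma\le U_\sigma+\sum_{l\ge1}W_l\sum_i\big|\mathbb E_\theta g_{\sigma,i,l}(Y)-g_{\sigma,i,l}(p)\big|. \tag{14}
$$

For (13), use $g\ge0$, (5) and (11) to get

$$
A_\sigma\le\sum_{l\ge0}a_{l+1}\big(\mathbb E_\theta\Pi_{\sigma,l}(Y)+\Pi_{\sigma,l}(y)\big).
$$

Since $\mathbb E_\theta\Pi_{\sigma,l}(Y)\le\min_ip_{\sigma_i,l}$, the expression in parentheses is at most

$$
\min_i\Delta_{\sigma_i,l}+2\max_iy_{\sigma_i,l}\le\min_i\Delta_{\sigma_i,l}+2\bar y_l+2\sum_i\tilde y_{\sigma_i,l}.
$$

Now (10) gives (13).

For (14), let $\xi^s=y+s(p-y)$, which is a profile for $s\in[0,1]$. Then

$$
\zeta_{\sigma_i,l}\big(g_{\sigma,i,l}(p)-g_{\sigma,i,l}(y)\big)\le\int_0^1\nabla g_{\sigma,i,l}(\xi^s)\cdot\Delta\,ds.
$$

Indeed, the coordinate $(\sigma_i,l)$ contributes equally to both sides, and all other partial derivatives are nonnegative by (S). By (5), the right sides sum over $i$ to $J_{l-1}-J_l$, where

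$$
J_l=\sum_i\Delta_{\sigma_i,l}\int_0^1\prod_{j\ne i}\xi^s_{\sigma_j,l}\,ds,\qquad J_0=0.
$$

By (11), it remains to show $J_l\le U_{\sigma,l}$. For $l<L$, bound the products by 1.

For $l\ge L$, use $\xi^s\le\min\{1,s\Delta+y\}$. A product of numbers in $[0,1]$ is 1-Lipschitz in each factor, so

$$
\prod_{j\ne i}\xi^s_{\sigma_j,l}\le s^{d-1}\prod_{j\ne i}\Delta_{\sigma_j,l}+\sum_{j\ne i}(\eta+\tilde y_{\sigma_j,l}).
$$

The first term contributes $\prod_j\Delta_{\sigma_j,l}\le\min_j\Delta_{\sigma_j,l}$ to $J_l$. The second contributes at most the other two terms of $U_{\sigma,l}$. This proves (14).

**Step 3: the differential inequality.** By (A1), (2) and $\rho+dK\eta=z^{-4}$,

$$
\sum_\sigma\lambda_\sigma U_{\sigma,l}\le\begin{cases}K\sum_v\mu_v\Delta_{v,l},&l<L,\\[2pt]z^{-4}\sum_v\mu_v\Delta_{v,l}+dK\sum_v\tilde y_{v,l},&l\ge L.\end{cases}
$$

For $l<L$ we have $e^\theta Ka_{l+1}\le za_l/8\le z^{-2}a_l$. For $l\ge L$ we have $e^\theta z^{-4}a_{l+1}\le z^{-2}a_l$. With (10), this yields

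$$
\frac{e^\theta}N\sum_\sigma\lambda_\sigma U_\sigma\le z^{-2}\Psi+C\omega\tau.
$$

By (9), we can fix $c>0$ with $(z^{-1}-z^{-2})\Psi\ge2c\omega\Phi$.

When $|\theta|<\theta_*$, apply (13) to the rates $\lambda''$, and apply (14) and Lemma 8 to the rates $\lambda'$. When $|\theta|=\theta_*$, apply (13) to all rates. Since $\sum_\sigma\lambda_\sigma\le KN$, this costs a constant, which is at most $C|\theta|$ at these two endpoints. Together with (12), we obtain in both cases

$$
\partial_t\Phi\le-2c\omega\Phi+C(\omega\tau+r+\varepsilon+|\theta|)+C_1\varepsilon\,\mathbf 1\{|\theta|<\theta_*\}\,\frac1N\sum_{v,l}W_l\,\partial_\theta p^\theta_{v,l}. \tag{15}
$$

**Step 4: averaging over $\theta$.** Let $h\ge h_0:=C_1\varepsilon/(c\omega)$. Take a random variable with density $(2h)^{-1}e^{-|\theta|/h}$, and let $\Theta$ be the nearest point to it in $[-\theta_*,\theta_*]$. Thus $\Theta$ has an atom of mass $\frac12e^{-\theta_*/h}$ at each endpoint. Write $\langle\cdot\rangle$ for expectation over $\Theta$.

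For $f\in C^1$, integration by parts on the two half-intervals gives

$$
\big\langle f'(\Theta)\mathbf 1\{|\Theta|<\theta_*\}\big\rangle=h^{-1}\big\langle\operatorname{sgn}(\Theta)f(\Theta)\big\rangle\le h^{-1}\langle|f(\Theta)|\rangle.
$$

The boundary terms at zero cancel, and the atoms account for those at $\pm\theta_*$.

Apply this to $f(\theta)=p^\theta_{v,l}-y_{v,l}$, noting that $y$ does not depend on $\theta$. The derivatives are nonnegative, so we may sum by Tonelli's theorem. With $\bar\Phi(t)=\langle\Phi(t,\Theta)\rangle$, the average of the last term in (15) is at most

$$
C_1\varepsilon h^{-1}\bar\Phi\le c\omega\bar\Phi.
$$

Also $\langle|\Theta|\rangle\le h$ and $\varepsilon\le Ch$. Therefore $\bar\Phi'\le-c\omega\bar\Phi+C(\omega\tau+r+h)$ almost everywhere, and

$$
\bar\Phi(t)\le C(R_t+h/\omega).
$$

Put $h'=\min\{h,\theta_*\}$. For $|\theta|\le h'$, each of the events $\{\Theta\ge\theta\}$ and $\{\Theta\le\theta\}$ has probability at least $1/(2e)$. Since $p^\theta_{v,l}$ is nondecreasing in $\theta$, on one of these events we have $|p^\Theta_{v,l}-y_{v,l}|\ge|p^\theta_{v,l}-y_{v,l}|$. Consequently the numbers

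$$
\delta_l:=\frac1N\sum_v\sup_{|\theta|\le h'}|p^\theta_{v,l}(t)-y_{v,l}(t)|
$$

satisfy

$$
\sum_{l\ge1}W_l\delta_l\le2e\,\bar\Phi(t)\le C(R_t+h/\omega). \tag{16}
$$

Taking $h=h_0$ proves the bias bound.

**Step 5: fluctuations.** Take $h=h_0+N^{-1/2}$, so that $h'\ge\theta_*N^{-1/2}$. Fix $S\subseteq V$ and put $G_l=N^{-1}\sum_{v\in S}(Y_{v,l}-y_{v,l})$. This function of the state is increasing and $1/N$-Lipschitz. Also $|\mathbb E_\theta G_l|\le\delta_l$ for $|\theta|\le h'$.

By the mean value theorem, there are $\theta_-\in(-h',0)$ and $\theta_+\in(0,h')$ at which $\partial_\theta\mathbb E_\theta G_l\le2\delta_l/h'$. Lemma 7 with $f=G=G_l$ gives

$$
\mathbb E_{\theta_\pm}G_l^2\le\delta_l^2+\frac{2\delta_l}{Nh'}.
$$

The function $(G_l^+)^2$ is increasing and $(G_l^-)^2$ is decreasing. Monotonicity in $\theta$ therefore gives

$$
\mathbb E_0G_l^2\le\mathbb E_{\theta_+}G_l^2+\mathbb E_{\theta_-}G_l^2\le2\delta_l^2+C\delta_lN^{-1/2}.
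$$

By the arithmetic–geometric mean inequality,

$$
\|G_l\|_{L^2}\le C\big(W_l\delta_l+N^{-1/2}/W_l\big).
$$

Sum over $l$ and use (9) and (16) to obtain the bound on $\operatorname{Err}$.

Finally, for constant $y$, let $t\to\infty$ and apply Fatou's lemma to the sums over $l$. ∎

## 6. Proofs of the upper bounds

### Proof of Theorem 1

Lemma 6 gives existence, uniqueness and the tail bound. For the stationary statements, apply Proposition 9 with $y=q^*$, the empty initial state and $n_0=0$. For (c), apply it with $y(t)=q(t)$, so that the initial error vanishes. In both cases $r=0$ and $y_{v,l}\le q^*_{v,(l-n_0)^+}$.

Under the hypothesis of (a), the doubly exponential bound gives an $L=L(d,\rho,K,B,n_0)$ such that $y_{v,l}\le\eta z^{-2l}$ for all $l\ge L$. We may then take $\tau=0$, and $\omega$ is a constant. This proves the bounds in (a) and their time-uniform versions.

In general, Lemma 6(b) gives

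$$
\tau_L(y)\le\frac{K\rho^{L-n_0}}{1-z\rho},
$$

which is at most 1 for $L\ge L_0=L_0(\rho,K,n_0)$. Let $\bar\varepsilon=\varepsilon$ for the bias and $\bar\varepsilon=\varepsilon+N^{-1/2}$ for $\operatorname{Err}$. Proposition 9 bounds the error by $C(\rho^L+(64K^2)^L\bar\varepsilon)$. Choose

$$
L=L_0+\Big\lceil\frac{\log^+(1/\bar\varepsilon)}{\log(64K^2/\rho)}\Big\rceil.
$$

Since $\bar\varepsilon\le K+1$, both terms are at most $C\bar\varepsilon^{\,\kappa}$. This proves (b) and its time-uniform version. ∎

### Proof of Corollary 2

Fix a threshold $D_0>0$. Put into $\lambda''$ all traffic of dispatchers with $D_w<D_0$, and all lists with a repeated entry. These have total rates at most $D_0\gamma N$ and $d^2\gamma N$, respectively. The first part is empty if $D_0=D$.

A sample of dispatcher $w$ contains two given distinct neighbours with probability at most $d^2/D_w^2$. Hence

$$
\sum_{\sigma\ni u,v}\lambda'_\sigma\le d\Lambda_v/D_0\le dK/D_0.
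$$

Also $\gamma\le K/D\le K$, so $\gamma\le K\varepsilon_G$. Taking $D_0=D$ or $D_0=\gamma^{-1/2}$ shows that the network is $\varepsilon$-diffuse for some $\varepsilon\le C(d,K)\varepsilon_G$. (Every network satisfying (A1) is $K$-diffuse, so the restriction $\varepsilon\le K$ is harmless.)

(i) We have $\sum_{\sigma\in U^d}\lambda_\sigma\le\sum_{v\in U}\Lambda_v/d$, which gives (A2). Let $\hat y_{v,l}=\hat y_l=\rho^{(d^l-1)/(d-1)}$, so that $\hat y_{l+1}=\rho\hat y_l^{\,d}$. Server $v$ occupies each list position at rate $\Lambda_v/d$. Therefore

$$
F_{v,l}(\hat y)=(\Lambda_v/d-\rho\mu_v)(\hat y_{l-1}^{\,d}-\hat y_l^{\,d})\le0.
$$

Lemma 6(b) gives $q^*\le\hat y$.

(ii) Given that one position of a list holds $v$, any other fixed position holds a given server with probability at most $2/(\delta N)$. So for $k>l$,

$$
b_{v,k}(q^*)\le\frac{2K}{\delta N}\sum_uq^*_{u,l}\le\frac{2K^2\rho^l}\delta.
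$$

By (7), $q^*_{v,l+1}\le2K^2\rho^l/\delta$. Sum over $l\ge0$. ∎

### Proof of Theorem 3

Form an auxiliary network whose servers are the server types. Give type $m$ the service rate $\beta_m\bar\mu_m$. Give the list $(m_1,\dots,m_d)$ the arrival rate $\sum_k\ell_k\prod_i\pi_{k,m_i}$. The drift of this network at $(m,l)$ is $\beta_m$ times the right side of (4).

By (3), this network satisfies (A1) and (A2) with suitable constants after a change of time unit. Lemma 6 gives the unique fixed point $q^\circ$. There are finitely many types, each with a summable tail, so Lemma 6(c) gives doubly exponential decay.

In the original network put $y_{v,l}=q^\circ_{m(v),l}$. Then $\tau_L(y)=0$ for some $L$ depending only on $d,\rho,K$ and the type data. It remains to bound $F(y)$. For $v$ of type $m$,

$$
F_{v,l}(y)=(q^\circ_{m,l-1}-q^\circ_{m,l})\Big(\sum_{w:\,v\in\mathcal N_w}\frac{\nu_w}{D_w}\hat\psi_{w,v,l}-\sum_k\alpha_{km}\psi_{k,l}\Big).
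$$

Here $\psi_{k,l}\le d$ is evaluated at $q^\circ$, and, for a random list $\sigma$ of dispatcher $w$,

$$
\hat\psi_{w,v,l}=\sum_i\mathbb E\Big[\prod_{j<i}y_{\sigma_j,l}\prod_{j>i}y_{\sigma_j,l-1}\,\Big|\,\sigma_i=v\Big].
$$

Given $\sigma_i=v$, the other entries are within total variation distance $d^2/D_w$ of independent uniform samples from $\mathcal N_w$. Let $\hat\pi_w$ be the distribution of types in $\mathcal N_w$. Then

$$
|\hat\psi_{w,v,l}-\psi_{k(w),l}|\le d^2\|\hat\pi_w-\pi_{k(w)}\|_1+d^3/D_w.
$$

Summing over $v$ gives

$$
\frac1N\sum_v|F_{v,l}(y)|\le C(\phi+\gamma)\max_mq^\circ_{m,l-1}.
$$

Hence $\|F(y)\|_z\le C(\phi+\varepsilon_G)$. Apply Proposition 9 at $t=\infty$, with $\varepsilon\le C\varepsilon_G$ as in the proof of Corollary 2. Taking $S=V_m$ and using $N/|V_m|\le2/\beta_m$ finishes the proof. ∎

## 7. Proof of Theorem 5

The upper bounds follow from Theorem 3 with $\phi=0$. For the lower bounds it suffices to find $c=c(d,\lambda)>0$ with

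$$
\operatorname{Var}(q_1^N)\ge c/N,\qquad\mathbb Eq_2^N-\lambda^{d+1}\ge c/D.
$$

All expectations in this section are stationary. Summing $\mathbb EF(Y)=0$ as in (6) gives

$$
\mathbb Eq_1^N=\lambda,\qquad\mathbb Eq_2^N=\frac1N\sum_\sigma\lambda_\sigma\mathbb E\Pi_{\sigma,1}(Y)\le\lambda^2. \tag{17}
$$

The inequality uses $\Pi_{\sigma,1}(Y)\le d^{-1}\sum_iY_{\sigma_i,1}$. In particular, $N^{-1}\sum_v\mathbb P(X_v=1)\ge\lambda(1-\lambda)$.

For bounded increasing $f$ and $G$, every term in (8) is nonnegative. Letting $t\to\infty$ and using Fatou's lemma gives

$$
\operatorname{Cov}(f,G)\ge\int_0^\infty\sum_Tc_T\,\mathbb E[\nabla_TP_sf\cdot\nabla_TP_sG]\,ds\ge0. \tag{18}
$$

Say that an event *involves* $v$ if it is a potential service at $v$ or an arrival whose list contains $v$. Such events have total rate at most $d+1$.

Let $f=\sum_{v\in S}Y_{v,1}$, and suppose $v\in S$ and $x_v=1$. Couple the chains started from $x$ and from $x$ with the task at $v$ removed. They remain ordered. Their values of $f$ differ by at least 1 as long as no event involves $v$. So the service event $T$ at $v$ satisfies $|\nabla_TP_sf(x)|\ge e^{-(d+1)s}$, and (18) gives

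$$
\operatorname{Var}\Big(\sum_{v\in S}Y_{v,1}\Big)\ge\frac1{2(d+1)}\sum_{v\in S}\mathbb P(X_v=1). \tag{19}
$$

Taking $S=V$ proves the variance bound in both cases.

**Case (a).** Let $Z_w$ be the fraction of busy servers in $\mathcal N_w$. Then

$$
\mathbb Eq_2^N=\frac1N\sum_w\nu_w\mathbb EZ_w^d,\qquad\frac1N\sum_w\nu_w=\lambda,\qquad\frac1N\sum_w\nu_w\mathbb EZ_w=\lambda^2.
$$

For $s\ge0$ we have

$$
s^d-\lambda^d-d\lambda^{d-1}(s-\lambda)=(s-\lambda)^2\sum_{j=0}^{d-2}(j+1)\lambda^js^{d-2-j}\ge\lambda^{d-2}(s-\lambda)^2.
$$

Combining these facts with (19) for $S=\mathcal N_w$ gives

$$
\mathbb Eq_2^N-\lambda^{d+1}\ge\frac{\lambda^{d-2}}N\sum_w\nu_w\operatorname{Var}(Z_w)\ge\frac{\lambda^d(1-\lambda)}{2(d+1)D}.
$$

**Case (b).** By symmetry, every server is busy with probability $\lambda$. Fix $u\ne v$ in the same block. By (18), $\mathbb P(X_u=X_v=0)\ge(1-\lambda)^2$.

In such a state $x$, an arrival $T$ whose list begins with $u$ adds a task at $u$. These arrivals have total rate $\lambda$. As above, $\nabla_TP_sY_{u,1}(x)\ge e^{-(d+1)s}$.

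Suppose that the only event involving $u$ or $v$ during $[0,s]$ is one arrival whose list begins $(u,v)$. That task joins $u$ in the chain started from $x$, and joins $v$ in the chain started from $Tx$. Such lists have total rate $\lambda/(D-1)$, so

$$
\nabla_TP_sY_{v,1}(x)\ge\frac{\lambda s}De^{-2(d+1)s}.
$$

By (18),

$$
\operatorname{Cov}(Y_{u,1},Y_{v,1})\ge\frac{\lambda^2(1-\lambda)^2}{9(d+1)^2D}.
$$

Increasing functions are positively correlated by (18). Hence, for every list of positive rate,

$$
\mathbb E\Pi_{\sigma,1}(Y)\ge\lambda^{d-2}\,\mathbb E[Y_{\sigma_1,1}Y_{\sigma_2,1}]\ge\lambda^d+c/D.
$$

Substituting into (17) completes the proof. ∎

## 8. Scope

The bounds average over servers; we do not claim the same rate for the worst server. We also do not know whether the exponent $\kappa$ in Theorem 1(b) can be replaced by 1. The settings of [1] and [2] do not need part (b), since Theorem 3 covers both.
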